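\documentclass[11pt]{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\ext}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Restriction to a perturbed hyperbolic paraboloid]{A short proof of the Fourier restriction theorem for a perturbed hyperbolic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buschenhenke, M\"uller and Vargas proved that the Fourier extension operator of a compact piece of the surface $z=xy+y^3/3$ is bounded from $L^q$ to $L^r$ when $r>10/3$ and $1/q'>2/r$. We give a short proof of their theorem in this full range. Its only deep ingredient is Lee's bilinear estimate, applied at one fixed scale. The degenerate pairs of patches, which account for most of the original proof, are avoided by means of an inequality for triples of points that follows from the triangle inequality.
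\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The restriction problem of E. M. Stein is to decide, for a smooth hypersurface $S\subset\R^n$ with surface measure $d\sigma$, for which exponents the map $g\mapsto\hat g|_S$ is bounded from $L^{r'}(\R^n)$ to $L^{q'}(S,d\sigma)$. When the Gaussian curvature does not vanish, the answer is classical for plane curves \cite{F70}, \cite{Z74}, and in every dimension for $q=2$ \cite{To75}, \cite{St86}. For elliptic surfaces in $\R^3$, the bilinear method \cite{TVV98}, \cite{W01}, \cite{T03} led to the range $r>10/3$. Further progress came from the work of J. Bourgain and L. Guth \cite{BoG11} and from polynomial partitioning \cite{Gu16}, and the recent preprint \cite{OAI26} covers all $q=r>3$.

Among surfaces of negative curvature, the saddle $z=xy$ was studied first. S. Lee \cite{L06} and A. Vargas \cite{V05} obtained the range $r>10/3$, $1/q'>2/r$ for it; for later improvements see \cite{ChL17}, \cite{K17}, \cite{Sto19}, \cite{DW25}, \cite{Te26}. S. Buschenhenke, D. M\"uller and A. Vargas \cite{BMV20} then reached the same range for the surface
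$$
S:=\{(x,y,xy+y^3/3):(x,y)\in Q\},\qquad Q:=[-1,1]^2,
$$
which is not invariant under the two-parameter dilations of the saddle.

We state their result in its dual form. For a real phase function $\phi$, put
$$
\ext_\phi f(\xi):=\int_Q f(z)\,e^{-i\xi\cdot(z,\phi(z))}\,dz,\qquad \xi\in\R^3,\quad z=(x,y).
$$
We write $\ext_\gamma:=\ext_{\phi_\gamma}$, where
$$
\phi_\gamma(x,y):=xy+\frac\gamma3y^3,\qquad 0\le\gamma\le1.
$$
The density of $d\sigma$ with respect to $dz$ is bounded above and below and can be absorbed into $f$. The main result of \cite{BMV20} is therefore the case $\gamma=1$ of the following

\begin{theorem}\label{main}
Let $r>10/3$ and $1/q'>2/r$. There is a constant $C_{r,q}$ such that
$$
\|\ext_\gamma f\|_{L^r(\R^3)}\le C_{r,q}\|f\|_{L^q(Q)}
$$
for every $\gamma\in[0,1]$ and every $f\in L^q(Q)$.
\end{theorem}

Larger ranges are known today. The condition on $r$ was relaxed to $r>13/4$ in \cite{BMV22}, and this was extended to all smooth hyperbolic surfaces in \cite{BMV23} and \cite{GO24}. S. Guo, D. Liu and Y. Xi \cite{GLX26} reached $r>22/7$, and S. Craig and B. Stovall \cite{CS26} added the line $1/q'=2/r$ for a class that includes $S$. These results rest on polynomial partitioning, or on refined decoupling and incidence estimates, followed by $\varepsilon$-removal. The purpose of the present note is to show that Theorem \ref{main} has a much shorter proof.

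\medskip

Let us describe the difficulty and the way around it. Lee's bilinear estimate is governed by the quantity
\begin{equation}\label{Gamma}
\Gamma^\phi_z(z_1,z_2,z_1',z_2'):=\big\langle (H\phi(z))^{-1}(\nabla\phi(z_2)-\nabla\phi(z_1)),\,\nabla\phi(z_2')-\nabla\phi(z_1')\big\rangle,
\end{equation}
where $H\phi$ is the Hessian matrix. Abbreviate $\Gamma^\phi_z(z_1,z_2):=\Gamma^\phi_z(z_1,z_2,z_1,z_2)$. For the estimate to apply near a pair of points $z_1,z_2$, \emph{both} of the transversalities $\Gamma^\phi_{z_1}(z_1,z_2)$ and $\Gamma^\phi_{z_2}(z_1,z_2)$ have to be non-zero. For $\phi=\phi_1$ and fixed $z_1$, the first of them vanishes when $z_2$ lies on a certain parabola. A Whitney decomposition of $Q\times Q$ thus contains thin curved boxes. In \cite{BMV20} these are handled by reworking the wave packet proof of the bilinear estimate, and are then summed with the help of Rubio de Francia's square function.

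We use the Bourgain--Guth argument in place of a Whitney decomposition. That argument needs only \emph{one} transversal pair among the caps which contribute at a given point $\xi$. Now, if $\gamma>0$, then among any \emph{three} points with distinct $y$-coordinates there is a pair for which neither transversality vanishes (Lemma \ref{three}). As a result, a family of caps without a transversal pair lies in a few horizontal strips or, if $\gamma$ is small, in a few vertical strips. Each of these strips can be rescaled within the family $\{\phi_\gamma\}$, and curved boxes never occur.

\medskip

Much of this scheme comes from earlier work. The pointwise alternative of Lemma \ref{pointwise} and the absorption argument are those of \cite{BoG11}. Strips were used in such an alternative for the saddle in \cite{ChL17} and \cite{K17}, and A. Barron \cite{Ba22} combined it with the bilinear estimates of Lee and Vargas for quadratic surfaces. The closest precursor is \cite{BMV22}, from which we take the family $\phi_\gamma$, the rule that vertical strips are allowed only for small $\gamma$, and the rescaling of strips. That paper also has a covering lemma for caps which are not separated. However, its notion of separation asks for only \emph{one} of the two transversalities to be large. This is enough for polynomial partitioning, but not for Lee's theorem. Pairs for which both are large are selected in \cite{GLX26}, for general polynomial phases, by a considerably longer argument. What we add is the three-point inequality, and the observation that with it Theorem \ref{main} follows directly from Lee's theorem.

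\medskip

\noindent{\bf Guide to the reader:} Section \ref{geometry} contains the geometry. In Section \ref{bilinear} we state Lee's theorem and check its hypothesis, and Section \ref{linear} completes the proof. Apart from Lee's theorem, we use only H\"older's inequality and Riesz--Thorin interpolation.

\medskip

\noindent\textsc{Convention:} We put $f_U:=f\chi_U$. From now on $Q$ is the half-open square $[-1,1)^2$, which changes no integral. The letter $K$ denotes a large integer, to be fixed at the very end in terms of $q$ and $r$. No constant depends on $\gamma$.

\section{Transversality conditions and admissible strips}\label{geometry}

\subsection{The two transversalities}

Fix $\gamma\in[0,1]$ and write $\Gamma:=\Gamma^{\phi_\gamma}$. We have
\begin{equation}\label{hessian}
\nabla\phi_\gamma(z)=(y,\,x+\gamma y^2),\qquad
(H\phi_\gamma(z))^{-1}=\begin{pmatrix}-2\gamma y&1\\1&0\end{pmatrix},
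\end{equation}
and therefore, for $z_i=(x_i,y_i)$,
$$
\Gamma_z(z_1,z_2)=2(y_2-y_1)\big[x_2-x_1+\gamma(y_1+y_2-y)(y_2-y_1)\big].
$$
Put $v_i:=x_i+\frac\gamma2y_i^2$. The bracket equals $v_2-v_1\pm\frac\gamma2(y_2-y_1)^2$, with the plus sign for $z=z_1$ and the minus sign for $z=z_2$. Hence
\begin{equation}\label{minGamma}
\min_{i=1,2}|\Gamma_{z_i}(z_1,z_2)|=2\,|y_2-y_1|\,|D(z_1,z_2)|,
\end{equation}
where
$$
D(z_1,z_2):=|v_2-v_1|-\frac\gamma2(y_2-y_1)^2.
$$

\begin{lemma}[three-point inequality]\label{three}
For any $z_1,z_2,z_3\in\R^2$,
$$
D(z_1,z_2)+D(z_2,z_3)-D(z_1,z_3)\ge\gamma\,(y_2-y_1)(y_3-y_2).
$$
\end{lemma}

\begin{proof}
The difference of the two sides is $|v_2-v_1|+|v_3-v_2|-|v_3-v_1|\ge0$.
\end{proof}

\subsection{Families of caps without a transversal pair}

Let $K\ge3$. Partition $Q$ into $N:=4K^{10}$ half-open squares of side length $K^{-5}$, called \emph{caps}. Partition it also into $2K$ \emph{horizontal strips} $[-1,1)\times[y_0,y_0+1/K)$, and into $2K$ \emph{vertical strips} $[x_0,x_0+1/K)\times[-1,1)$. Every strip is a union of caps.

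\begin{definition}\label{defs}
Two caps with centers $z_1,z_2$ form a \emph{transversal pair} if
$$
|y_2-y_1|\ge K^{-1}\qquad\text{and}\qquad|D(z_1,z_2)|\ge K^{-3}.
$$
A strip is \emph{admissible} if it is horizontal, or if it is vertical and $\gamma\le1/K$.
\end{definition}

\begin{lemma}\label{cover}
A family of caps which contains no transversal pair can be covered by at most nine pairwise disjoint admissible strips.
\end{lemma}

\begin{proof}
It suffices to cover the set $Z$ of centers, which we may assume to be non-empty. Let $z_1$ be a lowest point of $Z$, let $z_2$ be a lowest point of $Z\cap\{y\ge y_1+2/K\}$, and let $z_3$ be any point of $Z\cap\{y\ge y_2+2/K\}$. If $z_2$ or $z_3$ does not exist, then the $y$-coordinates of the points of $Z$ lie in two intervals of length $2/K$, and six horizontal strips cover $Z$.

Assume that all three points exist. Then $|D(z_i,z_j)|<K^{-3}$ for $i\ne j$, and Lemma \ref{three} gives $4\gamma K^{-2}<3K^{-3}$. Thus $\gamma<3/(4K)$, and the vertical strips are admissible. Moreover, if $z,z'\in Z$ and $|y-y'|\ge1/K$, then
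$$
|x-x'|\le|D(z,z')|+\frac\gamma2(y-y')^2+\frac\gamma2|y^2-y'^2|
\le K^{-3}+\frac52\gamma\le\frac2K.
$$
In particular $|x_2-x_1|\le2/K$. Since $y_2-y_1\ge2/K$, every $z\in Z$ satisfies $|y-y_j|\ge1/K$ for $j=1$ or $j=2$, and hence $|x-x_1|\le4/K$. So nine vertical strips cover $Z$.
\end{proof}

\section{The bilinear estimate for transversal pairs}\label{bilinear}

We quote Theorem 1.1 of \cite{L06} in the following form. Here $2\theta$ is the square concentric with $\theta$ of twice the side length.

\begin{theorem}[Lee]\label{lee}
Let $p>5/3$ and $c>0$. Let $\phi$ be a smooth real function on $[-2,2]^2$ with $|\det H\phi|\ge c$, and let $\theta_1,\theta_2\subset Q$ be squares of side length $\delta$. Suppose that
$$
|\Gamma^\phi_z(z_1,z_2,z_1',z_2')|\ge c\qquad\text{for all }z_i,z_i'\in2\theta_i\text{ and }z\in2\theta_1\cup2\theta_2.
$$
Then, for all $f_i\in L^2(\theta_i)$,
$$
\|\ext_\phi f_1\,\ext_\phi f_2\|_{L^p(\R^3)}\le C\|f_1\|_2\|f_2\|_2,
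$$
where $C$ depends only on $p$, $c$, $\delta$ and upper bounds for the derivatives of $\phi$.
\end{theorem}

The same theorem, with the same uniformity in $\phi$, is used in \cite{BMV20} for the non-degenerate pairs; see also \cite[Theorem 1.2]{Can19} for explicit constants. We need no information on how $C$ behaves as $c$ or $\delta$ tends to $0$.

\begin{corollary}\label{bil}
Let $p>5/3$, and let $K$ be larger than a suitable absolute constant. Then, for every $\gamma\in[0,1]$, every transversal pair of caps $\theta_1,\theta_2$ and every $f\in L^2(Q)$,
$$
\|\ext_\gamma f_{\theta_1}\,\ext_\gamma f_{\theta_2}\|_{L^p(\R^3)}\le C_{K,p}\|f\|_2^2.
$$
\end{corollary}

\begin{proof}
We have $\det H\phi_\gamma=-1$, and the derivatives of $\phi_\gamma$ are bounded uniformly in $\gamma$. If $z_1,z_2$ are the centers of the two caps, then \eqref{minGamma} shows that
$$
|\Gamma_{z_i}(z_1,z_2,z_1,z_2)|\ge2K^{-4},\qquad i=1,2.
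$$
By \eqref{Gamma} and \eqref{hessian}, $\Gamma$ is a fixed polynomial in $\gamma$ and the coordinates of its five arguments. Moving each argument within its doubled cap therefore changes $\Gamma$ by at most $C_0K^{-5}$, with an absolute constant $C_0$. For $K\ge C_0$, Theorem \ref{lee} applies with $c=K^{-4}$ and $\delta=K^{-5}$.
\end{proof}

\section{From bilinear to linear estimates: proof of Theorem \ref{main}}\label{linear}

It is enough to prove the theorem for $10/3<r\le4$. Indeed, interpolating the case $r=4$, $q>2$ with the trivial $L^1\to L^\infty$ bound gives, for each $4<r<\infty$, the estimate with $1/q'$ arbitrarily close to $2/r$. Larger values of $q$, and the case $r=\infty$, follow from H\"older's inequality. For $r\le4$ the hypothesis forces $q>2$. Since $1/r'>2/r$, H\"older's inequality also allows us to replace any $q>r$ by $r$. We thus assume that
$$
r>10/3,\qquad 2\le q\le r,\qquad s:=1/q'-2/r>0.
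$$

For $R>0$, let
$$
A(R):=\sup\big\{\|\ext_\gamma f\|_{L^r(\Omega)}:\ \gamma\in[0,1],\ \|f\|_{L^q(Q)}\le1,\ |\Omega|\le R\big\},
$$
where $\Omega$ runs through the measurable subsets of $\R^3$. Since $|\ext_\gamma f|\le\|f\|_1$, we have $A(R)\le4R^{1/r}<\infty$. We have to bound $A(R)$ independently of $R$.

\subsection{A pointwise estimate}

\begin{lemma}\label{pointwise}
At every point of $\R^3$,
$$
|\ext_\gamma f|\le18\max_L|\ext_\gamma f_L|+2N\max_{\theta_1,\theta_2}|\ext_\gamma f_{\theta_1}\,\ext_\gamma f_{\theta_2}|^{1/2},
$$
where $L$ runs through the admissible strips and $\theta_1,\theta_2$ through the transversal pairs of caps.
\end{lemma}

\begin{proof}
Fix $\xi$, and let $\cF$ be the family of caps $\theta$ with $|\ext_\gamma f_\theta(\xi)|\ge|\ext_\gamma f(\xi)|/(2N)$. If $\cF$ contains a transversal pair, then $|\ext_\gamma f(\xi)|$ is bounded by the second term. Otherwise, Lemma \ref{cover} provides disjoint admissible strips $L_1,\dots,L_m$, $m\le9$, which cover $\cF$. The remainder of $Q$ consists of at most $N$ caps, none of them in $\cF$, so that
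$$
\Big|\ext_\gamma f(\xi)-\sum_{j=1}^m\ext_\gamma f_{L_j}(\xi)\Big|\le\frac12|\ext_\gamma f(\xi)|.
$$
Hence $|\ext_\gamma f(\xi)|$ is bounded by the first term.
\end{proof}

\subsection{The scaling transformation for admissible strips}

\begin{lemma}\label{scaling}
If $L$ is an admissible strip and $|\Omega|\le R$, then
$$
\|\ext_\gamma f_L\|_{L^r(\Omega)}\le(2/K)^sA(R)\,\|f_L\|_q.
$$
\end{lemma}

\begin{proof}
For the affine map $T(x,y):=(x_0+ax-\gamma y_0by,\ y_0+by)$, expanding gives
$$
\phi_\gamma(T(x,y))=ab\,\phi_{\tilde\gamma}(x,y)+ay_0x+bx_0y+\phi_\gamma(x_0,y_0),\qquad\tilde\gamma:=\gamma b^2/a.
$$
If $L=[-1,1)\times[y_0,y_0+1/K)$, take $x_0=0$, $a=2$, $b=1/K$. If $L=[x_0,x_0+1/K)\times[-1,1)$, so that $\gamma\le1/K$, take $y_0=0$, $a=1/K$, $b=1$. In both cases
$$
T^{-1}(L)\subset Q,\qquad0\le\tilde\gamma\le1,\qquad\det T=ab\le2/K\le1.
$$
A change of variables yields $|\ext_\gamma f_L(\xi)|=ab\,|\ext_{\tilde\gamma}(f_L\circ T)(M\xi)|$, where
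$$
M\xi:=\big(a(\xi_1+y_0\xi_3),\ b(\xi_2-\gamma y_0\xi_1+x_0\xi_3),\ ab\,\xi_3\big).
$$
Since $\det M=(ab)^2\le1$, we have $|M\Omega|\le R$, and therefore
\begin{align*}
\|\ext_\gamma f_L\|_{L^r(\Omega)}&=(ab)^{1-2/r}\|\ext_{\tilde\gamma}(f_L\circ T)\|_{L^r(M\Omega)}\\
&\le(ab)^{1-2/r}A(R)\,\|f_L\circ T\|_q=(ab)^sA(R)\,\|f_L\|_q.\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}

Let $\gamma\in[0,1]$, $\|f\|_q\le1$ and $|\Omega|\le R$. We estimate the $L^r(\Omega)$-norms of the two terms in Lemma \ref{pointwise}.

For the first term we use Lemma \ref{scaling}, the inequality $q\le r$, and the fact that each point of $Q$ lies in at most two admissible strips:
\begin{align*}
\Big\|\max_L|\ext_\gamma f_L|\Big\|_{L^r(\Omega)}&\le\Big(\sum_L\|\ext_\gamma f_L\|_{L^r(\Omega)}^r\Big)^{1/r}\\
&\le(2/K)^sA(R)\Big(\sum_L\|f_L\|_q^q\Big)^{1/q}\le2\,(2/K)^sA(R).
\end{align*}

In the second term we bound the maximum by the sum over the at most $N^2$ transversal pairs. Corollary \ref{bil} applies to each of them with $p=r/2>5/3$, and $\|f\|_2\le2$ because $q\ge2$. The norm of this term is therefore at most a constant $B_{K,r}$ which depends only on $K$ and $r$.

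Taking the supremum over $\gamma$, $f$ and $\Omega$, we obtain
$$
A(R)\le36\,(2/K)^sA(R)+B_{K,r}.
$$
Since $s>0$, we can now fix $K$ so large that $36\,(2/K)^s\le1/2$. As $A(R)$ is finite, it follows that $A(R)\le2B_{K,r}$ for every $R$. Letting $\Omega$ increase to $\R^3$ proves Theorem \ref{main}. \qed

\end{document}
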